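\documentclass[aps,twocolumn,prl,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs,hyperref}
\newcommand{\prlsection}[2]{{\it\textbf{#1}{#2}}---}

\begin{document}

\title{A Floor on the Excited Fraction of Inelastic Dark Matter\\
and Its Consequences for LUX--ZEPLIN and CRESST}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Endothermic dark matter (DM) fits to the $248~\mathrm{keV}$ LUX--ZEPLIN
event assume that the halo contains almost no excited states. In this
Letter, we show that a cosmologically stable excited state cannot be
depleted below a calculable floor. For a vector mediator with
$m_V\geq1~\mathrm{GeV}$ and $g_\chi\leq1$, we bound the de-excitation
cross section nonperturbatively, in all partial waves and on every
resonance. At the best-fit point
$(m_\chi,\delta)=(1.105~\mathrm{TeV},350~\mathrm{keV})$, the excited
fraction then exceeds $10^{-6}$. Stronger forces refill the excited state
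in the Galaxy, and for a broad class of cross sections of unlimited size
the floor is $9\times10^{-6}$. The two floors imply at least 41 and 330
exothermic recoils in a window where one event was seen, and lower the
allowed DM--nucleon cross section from the fitted $10^{-37}~\mathrm{cm^2}$
to $9.4\times10^{-39}$ and $1.2\times10^{-39}~\mathrm{cm^2}$. Under these
assumptions the fit, and its signal in the CRESST upgrade, survive only if
the excited state decays within a few Gyr.
\end{abstract}

\maketitle

\prlsection{Introduction}{.}
The LUX--ZEPLIN (LZ) experiment has found one candidate nuclear recoil at
$248\pm23_{\rm stat}\pm23_{\rm sys}~\mathrm{keV}$ in
$2.84~\mathrm{tonne\cdot yr}$ of data~\cite{LZ}. Inelastic dark matter
(DM)~\cite{iDM}, with a ground state $\chi$ and a partner $\chi^*$ heavier
by $\delta$, can produce such a recoil with little signal at low energy.
Su, Yang and Yang~\cite{Su} fitted the event with $\chi+N\to\chi^*+N$ and
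obtained $(m_\chi,\delta)\simeq(1.105~\mathrm{TeV},350~\mathrm{keV})$ for
a DM--nucleon cross section $\bar\sigma_n=10^{-37}~\mathrm{cm^2}$. They
found that the Earth produces a negligible $\chi^*$ flux at this
splitting, and that the CRESST upgrade could test the fit. Other heavy
targets have since been considered~\cite{Graham26}.

Such fits need a very pure halo, because the exothermic process
$\chi^*+N\to\chi+N$~\cite{Exo} has no velocity threshold. Even a small
excited fraction $f$ can dominate the rate~\cite{Oliveira}. In the minimal
vector portal with $\delta<2m_e$, the $\chi^*$ lifetime $\tau$ can exceed
the age of the Universe~\cite{BPR,FSWY}, and $f$ is then set by
$\chi^*\chi^*\leftrightarrow\chi\chi$.

The closest earlier work is that of Batell, Pospelov and Ritz~\cite{BPR}.
They estimated a minimal relic fraction from $s$-wave unitarity, as well
as the regeneration of $\chi^*$ in the Galaxy, and derived exothermic
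limits from them. For the LZ event, Galactic regeneration has been studied
in specific models~\cite{Xing,Dutra}, and $f$ has been treated as a free
parameter~\cite{Oliveira}. However, a TeV particle with a GeV mediator
scatters nonperturbatively, and many partial waves can contribute. Zhu
\textit{et al.}~\cite{Zhu}, who computed $f$ at tree level, noted that a
nonperturbative treatment is needed to decide whether the minimal model
survives.

In this work, we bound $f$ from below without restricting the number of
partial waves. We first obtain an inequality that holds for any two-body
de-excitation cross section. We then evaluate it in two ways: with an
all-orders bound on the vector-mediated cross section, and by playing
early depletion against Galactic regeneration. Finally, we derive limits
on $\bar\sigma_n$ and $\tau$ and revisit the CRESST forecast.

\prlsection{Framework and Rate}{.}
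We take the model of Ref.~\cite{Su}, with two Majorana fermions and
\begin{equation}
 \mathcal L_{\rm int}=ig_\chi V_\mu\bar\chi^*\gamma^\mu\chi
 +g_qV_\mu\sum_q\bar q\gamma^\mu q ,
\end{equation}
so that $\bar\sigma_n=9G^2\mu_{\chi n}^2/\pi$ with $G=g_\chi g_q/m_V^2$.
We take $m_V\geq1~\mathrm{GeV}$ and treat nuclear scattering as a contact
interaction, which is accurate to about $10\%$. Our assumptions are as
follows.

(i) Further forces between DM particles are allowed, provided that they
respect time reversal and, like $V$ exchange, change the number of
$\chi^*$ only by even amounts. The only two-body DM reaction that changes
$f$ is then $\chi^*\chi^*\leftrightarrow\chi\chi$.

(ii) Below the plasma temperature $T_0=0.3~\mathrm{GeV}$ the cosmology is
standard, DM annihilation is negligible, and the DM does not scatter on
dark radiation. Its velocities are Maxwellian with temperature $T_\chi$.
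We do not specify how it was produced.

(iii) For the last $t_h=8~\mathrm{Gyr}$ the halo has been static and
isothermal, with the values of Ref.~\cite{Su}:
$\rho_\chi=0.3~\mathrm{GeV/cm^3}$, $\sigma_v=156~\mathrm{km/s}$ and Earth
speed $v_e=220~\mathrm{km/s}$. Its temperature is
$T_h=m_\chi\sigma_v^2=271~\mathrm{keV}\,(m_\chi/\mathrm{TeV})$, which is
comparable to $\delta$.

Let $\sigma(E)$ be the cross section for $\chi^*\chi^*\to\chi\chi$ at
relative speed $u$, momentum $k=m_\chi u/2$ and energy $E=k^2/m_\chi$. We
define the dimensionless reaction number
\begin{equation}
 W(E)\equiv\frac{k^2\sigma}{\pi}
 =\sum_\ell w_\ell(2\ell+1)P_\ell(E).
 \label{eq:W}
\end{equation}
The second form holds for a central potential. Here $P_\ell\leq1$ is the
transition probability, and $w_\ell=1/2$ $(3/2)$ for even (odd) $\ell$
accounts for identical spin-$1/2$ particles. The thermal average is
\begin{equation}
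\begin{aligned}
 \langle\sigma u\rangle_T&=K(T)\,\overline W(T),\qquad
 K(T)=\frac{4\sqrt\pi}{m_\chi^{3/2}T^{1/2}},\\
 \overline W(T)&=\int_0^\infty\! dx\,e^{-x}\,W(xT).
\end{aligned}
\label{eq:avg}
\end{equation}
The self-interaction will enter only through two numbers, one for the
cold early Universe and one for the halo:
\begin{equation}
 W_c=\sup_{T\leq T_i}\overline W(T),\quad
 W_h=\overline W(T_h/2),\quad T_i\equiv\frac\delta7 .
\end{equation}

\textit{Initial conditions.}
The coupling that produces the LZ event also ties the DM to the plasma.
A quark of energy $\omega$ has
$d\sigma/d\Omega=G^2\omega^2\cos^2(\theta/2)/4\pi^2$, and hence a
transport cross section $G^2\omega^2/3\pi$. In the usual Fokker--Planck
treatment~\cite{Gondolo}, the 36 light quark and antiquark states give a
drag rate
\begin{equation}
 \Gamma=\frac{36\,G^2}{18\pi^3m_\chi T}\int\! d\omega\,
 \omega^6n_F(1-n_F)\simeq\frac{46\,G^2T^6}{m_\chi},
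\end{equation}
and $T_\chi$ relaxes at the rate $2\Gamma$. At $T_0$ we find
$2\Gamma/H\simeq700\,(\bar\sigma_n/10^{-39}\,\mathrm{cm^2})
(\mathrm{TeV}/m_\chi)$. By Jensen's inequality, the propagator lowers this
by at most $(1+\langle q^2\rangle/m_V^2)^2\lesssim125$, where
$\langle q^2\rangle\simeq113\,T_0^2$.

For the cross sections constrained below, the DM is therefore still
thermally coupled at $T_0$. Every collision flips the state, so
$f\simeq1/2$ there. Later collisions with the plasma and net
de-excitation only heat the DM. With $a_0$ the scale factor at $T_0$,
\begin{equation}
 T_\chi\geq T_*(a)\equiv T_0\,(a_0/a)^2 .
 \label{eq:Tstar}
\end{equation}

\textit{Relic excited states.}
For total number density $n$, the excited fraction obeys
\begin{equation}
 \dot f=-n\langle\sigma u\rangle_{T_\chi}
 \left[f^2-e^{-2\delta/T_\chi}(1-f)^2\right]-\frac f\tau .
 \label{eq:boltz}
\end{equation}
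Define $h=fe^{t/\tau}$ and $f_i=(1+e^7)^{-1}\simeq1/1098$. Suppose that
$h<f_i$ today, and consider the period after the last time at which
$h=f_i$. Throughout this period $f\leq h<f_i$.

Whenever $T_\chi\geq T_i$, the bracket in Eq.~(\ref{eq:boltz}) is negative
and $h$ grows. Whenever $T_\chi<T_i$, Eqs.~(\ref{eq:avg}) and
(\ref{eq:Tstar}) give $T_*<T_i$ and
\begin{equation}
 \frac{d}{dt}\frac1h\leq n\langle\sigma u\rangle_{T_\chi}
 \leq nK(T_*)\,W_c .
\end{equation}
Collisions with the plasma do not spoil this argument. They raise $f$
while the plasma is hotter than $T_i$, and their remaining optical depth,
on protons and helium, is about
$2\times10^{-6}(\bar\sigma_n/10^{-37}\,\mathrm{cm^2})$. Integrating to
the present time $t_U=13.8~\mathrm{Gyr}$, we obtain
\begin{equation}
 f_{\rm rel}\geq\frac{e^{-t_U/\tau}}{f_i^{-1}+BW_c},\qquad
 B=\int_{T_*<T_i}\!\! dt\;nK(T_*).
 \label{eq:relic}
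\end{equation}
The same bound holds trivially if $h\geq f_i$ today.

The integral starts at $a_i=a_0\sqrt{T_0/T_i}$, where the plasma
temperature is a few MeV and $g_i=10.75$. From then on
$nK(T_*)\propto a^{-2}$ and $H\geq H_i(a_i/a)^2\sqrt{1+a/a_{\rm eq}}$,
with $a_{\rm eq}$ the scale factor at matter--radiation equality. Hence
\begin{align}
 B&\leq\frac{4\sqrt\pi}{1.66}\,\frac{2\pi^2}{45}\,
 \frac{g_0^{1/3}g_i^{1/6}\,YM_{\rm Pl}\,T_0^{1/2}}{m_\chi^{3/2}}
 \ln\frac{4a_{\rm eq}}{a_i}\nonumber\\
 &\simeq1.8\times10^4\left(\frac{\mathrm{TeV}}{m_\chi}\right)^{5/2}.
 \label{eq:B}
\end{align}
We used $Y=n/s=0.437~\mathrm{eV}/m_\chi$, at most $g_0=62$ degrees of
freedom at $T_0$, and $a_{\rm eq}/a_0=9.4\times10^8$. The logarithm is
about $17.7$ for $\delta=290$--$370~\mathrm{keV}$. From here on, $B$
denotes this upper value. The logarithm allows for a cross section that
keeps growing as $1/u^2$ down to the lowest speeds.

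We neglect de-excitation in substructure. By Eq.~(\ref{eq:avg}), a TeV
particle that spends $10~\mathrm{Gyr}$ in a microhalo of density
$10~\mathrm{GeV/cm^3}$ and dispersion $0.1~\mathrm{m/s}$ would add only
$800$ to $B$.

\textit{Galactic excited states.}
Let $\mathcal F(\mathbf x,\mathbf v)$ and
$\mathcal F^*(\mathbf x,\mathbf v)$ be the phase-space densities of $\chi$
and $\chi^*$ in the halo. By time reversal, the gain term for
$\mathcal F^*$ can be written with the de-excitation cross section:
\begin{equation}
 S(\mathbf x,\mathbf v)=\int\! d^3u\,d\Omega\;u\,\frac{d\sigma}{d\Omega}\,
 \mathcal F(\mathbf v_a)\mathcal F(\mathbf v_b).
\end{equation}
Here $\mathbf v_{a,b}$ are the incoming velocities, and the excited pair
leaves with $\mathbf v$ and $\mathbf v-\mathbf u$. For an isothermal halo,
energy conservation gives
\begin{equation}
 \mathcal F(\mathbf v_a)\mathcal F(\mathbf v_b)
 =e^{-2\delta/T_h}\,\mathcal F(\mathbf v)^2\,
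 e^{-2E/T_h}\,e^{m_\chi\mathbf v\cdot\mathbf u/T_h}.
\end{equation}
The last factor averages to at least one over the direction of
$\mathbf u$. What remains is a thermal average at temperature $T_h/2$, so
\begin{equation}
 S\geq e^{-2\delta/T_h}\left(\frac{2\pi T_h}{m_\chi}\right)^{3/2}
 K(T_h/2)\,W_h\,\mathcal F(\mathbf x,\mathbf v)^2 .
 \label{eq:source}
\end{equation}

The right side is constant along every orbit, because $\mathcal F$ is.
We can therefore integrate Eq.~(\ref{eq:source}) over the past of a
particle without knowing the Galactic potential. Let $M_T$ be the
normalized Maxwellian, for which
$(2\pi T/m_\chi)^{3/2}M_T^2=2^{-3/2}M_{T/2}$. At the position of the Sun,
\begin{equation}
 \mathcal F^*(\mathbf v)\geq\frac{\rho_\chi}{m_\chi}
 \left[f_{\rm rel}\,M_{T_h}(\mathbf v)+CW_h\,M_{T_h/2}(\mathbf v)\right],
 \label{eq:DF}
\end{equation}
where
\begin{align}
 C&=\frac{2\sqrt\pi\,\rho_\chi t_{\rm eff}}{m_\chi^3\sigma_v}\,
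 e^{-2\delta/T_h}\nonumber\\
 &=6.0\times10^{-6}\left(\frac{\mathrm{TeV}}{m_\chi}\right)^3
 \frac{t_{\rm eff}}{t_h}\,e^{-2\delta/T_h},
 \label{eq:C}
\end{align}
and $t_{\rm eff}=\tau(1-e^{-t_h/\tau})$.

We have dropped the loss term, which is quadratic in $f$. It matters only
when collisions drive $f$ toward its equilibrium value
$(1+e^{\delta/T_h})^{-1}\gtrsim0.1$, far above the floors found below. We
have also ignored the cutoff at the escape speed, $544~\mathrm{km/s}$,
since the colliding particles typically move at about
$350~\mathrm{km/s}$.

Equations~(\ref{eq:relic}) and (\ref{eq:DF}) give our general result,
\begin{equation}
 \boxed{\;f\geq\frac{e^{-t_U/\tau}}{f_i^{-1}+BW_c}+CW_h\;}
 \label{eq:main}
\end{equation}
for any function $\sigma(E)$. We apply it to two cases.

\textit{Case V: the vector mediator alone.}
Here we can bound $W$ to all orders in $\alpha_\chi=g_\chi^2/4\pi$. The
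radial wave function $\psi=(\psi_1,\psi_2)$ of the channels
$(\chi\chi,\chi^*\chi^*)$ satisfies the two-channel Yukawa
equation~\cite{Schutz}
\begin{equation}
\begin{gathered}
 \psi''+D\psi=0,\qquad
 D=\begin{pmatrix}p^2&-U\\-U&k^2\end{pmatrix}-\frac{\ell(\ell+1)}{r^2},\\
 U=-\alpha_\chi m_\chi\frac{e^{-m_Vr}}{r},\qquad p^2=m_\chi(E+2\delta).
\end{gathered}
\end{equation}
Set $\Lambda=\alpha_\chi m_\chi/m_V$. We claim that, for every integer
$L\geq1$ with $c_L\equiv2L(L+1)-0.84\Lambda>0$ and for every $E$,
\begin{equation}
 W(E)\leq L^2+\frac{(-1)^LL}{2}
 +\frac{15\,\Lambda^2}{2L(L+1)\,c_L}\,\frac{p^4}{m_V^4}.
 \label{eq:lemma}
\end{equation}

The first two terms are the sum in Eq.~(\ref{eq:W}) over $\ell<L$ with
$P_\ell=1$. For $\ell\geq L$ we use a virial identity of the
Morawetz--Lavine type~\cite{Lavine}. Normalize the regular solution so
that $\psi_2$ has an incoming wave of amplitude $1/2$ and $\psi_1$ is
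purely outgoing. The outgoing amplitudes then have moduli
$\sqrt{kP_\ell/p}/2$ in channel 1 and $\sqrt{1-P_\ell}/2$ in channel 2.
The function $Q=|\psi'|^2+\psi^\dagger D\psi$ obeys
\begin{equation}
\begin{gathered}
 Q'=\psi^\dagger D'\psi,\qquad Q(0)=0,\\
 Q(\infty)=k^2+\tfrac12k(p-k)P_\ell\leq kp .
\end{gathered}
\end{equation}
Since $x(1+x)e^{-x}<0.84$ for all $x\geq0$, we have
$|U'|\leq0.84\Lambda/r^3$. Thus $D'\geq c_L/r^3$ as a matrix, and
\begin{equation}
 \int_0^\infty\! dr\,\frac{|\psi_2|^2}{r^3}\leq\frac{kp}{c_L}.
 \label{eq:apriori}
\end{equation}

The free Green function of channel 1 gives the exact relation
\begin{equation}
 P_\ell=\frac4{kp}\left|\int_0^\infty\! dr\;
 pr\,j_\ell(pr)\,U\psi_2\right|^2 .
\end{equation}
The Cauchy--Schwarz inequality and Eq.~(\ref{eq:apriori}) then imply
\begin{equation}
 P_\ell\leq\frac{4\alpha_\chi^2m_\chi^2p^2}{c_L}
 \int_0^\infty\! dr\,r^3e^{-2m_Vr}j_\ell^2(pr).
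\end{equation}
The sum rule $\sum_\ell(2\ell+1)\ell(\ell+1)j_\ell^2(x)=2x^2/3$ bounds
$\sum_{\ell\geq L}(2\ell+1)j_\ell^2(x)$ by $2x^2/[3L(L+1)]$. Performing
the radial integral, we find
\begin{equation}
 \sum_{\ell\geq L}(2\ell+1)P_\ell\leq
 \frac{5\Lambda^2}{L(L+1)\,c_L}\,\frac{p^4}{m_V^4}.
\end{equation}
With $w_\ell\leq3/2$, this proves Eq.~(\ref{eq:lemma}).

To bound $W_c$, we replace $p^4$ by its average at $T_i$,
\begin{equation}
 \overline{p^4}=m_\chi^2(4\delta^2+4\delta T_i+2T_i^2)
 =4.61\,m_\chi^2\delta^2 .
\end{equation}
For example, the 1 TeV benchmark of Ref.~\cite{Zhu} has $\Lambda=34$ and
$m_V=1.07~\mathrm{GeV}$, and $L=5$ gives $W_c\leq27$. At fixed $L$ the
bound grows with $g_\chi$ and falls with $m_V$. Its value at $g_\chi=1$
and $m_V=1~\mathrm{GeV}$ therefore covers all $g_\chi\leq1$ and
$m_V\geq1~\mathrm{GeV}$. We adopt this range for Case V and keep only the
first term of Eq.~(\ref{eq:main}).

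\textit{Case R: forces of arbitrary strength.}
We now put no upper limit on $\sigma$. The $s$ and $p$ waves may have any
energy dependence, including resonances, and contribute at most $5$ to
$W$. We assume only that the rest of the cross section grows no faster
than $1/u^2$ toward low speeds, so that its contribution to $W(E)$ is
nondecreasing. This allows constant cross sections, the $1/u$ threshold
law and the Coulomb-enhanced $1/u^2$ law.

For $m_\chi\geq500~\mathrm{GeV}$ and the splittings considered,
$T_i<T_h/2$. Equation~(\ref{eq:avg}) then gives $W_c\leq5+W_h$, so
efficient early depletion forces efficient Galactic production. For a
stable $\chi^*$, minimizing Eq.~(\ref{eq:main}) over $W_h$ yields
\begin{equation}
 f\geq2\sqrt{\frac CB}-\frac CB\left(f_i^{-1}+5B\right).
 \label{eq:floor}
\end{equation}
No self-coupling, mediator mass or maximal partial wave appears in this
floor.

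\textit{Exothermic rate.}
An excited fraction $f$ produces the recoil spectrum
\begin{equation}
 \frac{dR}{dE_{\rm nr}}=N_T\frac{f\rho_\chi}{m_\chi}
 \frac{\bar\sigma_nA^2m_N}{2\mu_{\chi n}^2}\,
 F_N^2(E_{\rm nr})\,\eta(v_{\min}),
 \label{eq:rate}
\end{equation}
where $v_{\min}=|\delta/q-q/2\mu_{\chi N}|$ and
$q=\sqrt{2m_NE_{\rm nr}}$. For a Maxwellian,
\begin{equation}
 \eta(v)=\frac1{2v_e}\left[\mathrm{erf}\frac{v+v_e}{v_0}
 -\mathrm{erf}\frac{v-v_e}{v_0}\right],
 \label{eq:eta}
\end{equation}
with $v_0=\sqrt2\sigma_v$ and $v_0=\sigma_v$ for the two terms of
Eq.~(\ref{eq:DF}).

\prlsection{Results}{.}
The $248~\mathrm{keV}$ candidate is the only event in the LZ
nuclear-recoil search between $125$ and $400~\mathrm{keV}$ of
reconstructed energy~\cite{LZ,McCabe}. Without background subtraction,
the $90\%$ C.L. limit in this window is $3.89$ events.

We count only true recoils in $[150,240]~\mathrm{keV}$, where the
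acceptance is about $0.96$~\cite{LZ,Zhu}. With a resolution of
$1.46\sqrt{E_{\rm nr}/\mathrm{keV}}~\mathrm{keV}$~\cite{McCabe}, at least
$92\%$ of them are reconstructed inside the window. We therefore use an
efficiency of $0.88$.

For xenon we take $A=131.3$ and the Helm form factor~\cite{Lewin} with
$r_n=5.84~\mathrm{fm}$ and $s=0.9~\mathrm{fm}$. At
$E_{\rm nr}=150,165,\dots,240~\mathrm{keV}$,
\begin{equation*}
 10^3F_N^2=3.43,\ 3.10,\ 2.46,\ 1.74,\ 1.10,\ 0.60,\ 0.27,
\end{equation*}
and Simpson's rule gives $\int F_N^2\,dE_{\rm nr}=0.163~\mathrm{keV}$.
Equation~(\ref{eq:rate}) then predicts
\begin{equation}
 \mathcal N_{\rm exo}\geq1.9\times10^7f\,
 \frac{\bar\sigma_n}{10^{-37}\,\mathrm{cm^2}}\,
 \frac{\mathrm{TeV}}{m_\chi}\,
 \frac{\langle\eta\rangle}{10^{-3}\,\mathrm{s/km}} .
 \label{eq:N}
\end{equation}
Here $\langle\eta\rangle$ is the $F_N^2$-weighted mean of
Eq.~(\ref{eq:eta}) on the same seven points, taking the smaller result of
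the two Maxwellians. At the reference best fit, $v_{\min}$ runs from $287$
to $103~\mathrm{km/s}$. The exothermic signal thus comes from the bulk of
the halo and is insensitive to its high-speed tail.

\begin{table}[t]
\caption{Bounds for a stable $\chi^*$ at the three best-fit points of
Ref.~\cite{Su}, each of which predicts about one endothermic event. Case V
follows from Eqs.~(\ref{eq:relic}) and (\ref{eq:lemma}), and Case R from
Eq.~(\ref{eq:floor}). Event numbers refer to the fitted cross section.
The limits on $\bar\sigma_n$ are at $90\%$ C.L.}
\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{lccc}
$m_\chi$ [TeV] & 0.687 & 1.105 & 1.942\\
$\delta$ [keV] & 331 & 350 & 364\\
fitted $\bar\sigma_n$ [cm$^2$] & $10^{-38}$ & $10^{-37}$ & $10^{-36}$\\
\hline
$B/10^4$ & 4.6 & 1.4 & 0.34\\
$C/10^{-7}$ & 5.3 & 4.3 & 2.1\\
$\langle\eta\rangle$ [$10^{-3}$ s/km] & 2.7 & 2.2 & 1.8\\
\hline
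\multicolumn{4}{l}{Case V ($g_\chi\leq1$, $m_V\geq1$ GeV)}\\
largest $\Lambda$ & 54.7 & 87.9 & 154.5\\
chosen $L$ & 5 & 7 & 11\\
$W_c\leq$ & 36 & 65 & 139\\
$f/10^{-6}\geq$ & 0.60 & 1.1 & 2.1\\
$\mathcal N_{\rm exo}\geq$ & 4.5 & 41 & 360\\
$\bar\sigma_n/10^{-39}\,\mathrm{cm^2}\leq$ & 8.7 & 9.4 & 11\\
\hline
\multicolumn{4}{l}{Case R (any strength)}\\
$f/10^{-6}\geq$ & 4.1 & 8.9 & 14\\
$\mathcal N_{\rm exo}\geq$ & 30 & 330 & 2500\\
$\bar\sigma_n/10^{-39}\,\mathrm{cm^2}\leq$ & 1.3 & 1.2 & 1.6\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:results} collects the bounds. For a stable $\chi^*$, all
three best-fit points are excluded in both cases, although only marginally
for the lightest point in Case V. Both bounds hold in the overlap of the
two cases. The limit on $\bar\sigma_n$ varies little among the three
points, whereas the cross section needed for the endothermic fit rises
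steeply toward the kinematic endpoint. Smaller splittings, for which the
fit needs a cross section below our limit, remain allowed.

The exclusion of the reference point has a wide margin. There,
Eq.~(\ref{eq:N}) requires $f\leq1.03\times10^{-7}$. By
Eq.~(\ref{eq:main}), a stable $\chi^*$ can satisfy this only if
\begin{equation}
 W_c>690\qquad\text{and}\qquad W_h<0.24 .
\end{equation}
This statement assumes nothing about the shape of $\sigma(E)$. More than
25 partial waves would have to react at temperatures below
$50~\mathrm{keV}$, and nearly all of them would have to switch off by
$150~\mathrm{keV}$.

The modeling uncertainties are smaller than this margin. Raising $T_0$ to
$1~\mathrm{GeV}$ doubles $B$ and weakens the limits by at most about a
factor of two. The halo history enters Case R roughly as $\sqrt C$ and
does not enter Case V. All limits scale inversely with the form factor
integral.

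For a finite lifetime, Eq.~(\ref{eq:main}) bounds $\tau$. In Case V the
reference point needs
$1.1\times10^{-6}\,e^{-t_U/\tau}\leq1.03\times10^{-7}$. In Case R, for
lifetimes near the limit, the minimum of Eq.~(\ref{eq:main}) lies at
$W_h=0$ and $W_c=5$, and equals $1.4\times10^{-5}\,e^{-t_U/\tau}$. Hence
\begin{equation}
 \tau<5.9~\mathrm{Gyr}\quad(\mathrm V),\qquad
 \tau<2.9~\mathrm{Gyr}\quad(\mathrm R).
 \label{eq:tau}
\end{equation}
A coupling-independent exothermic bound cannot be much stronger. For weak
self-interactions $f\simeq e^{-t_U/\tau}/2$, which is already below the LZ
limit at $\tau\simeq0.9~\mathrm{Gyr}$. In particular, we do not exclude
the value $\tau=10^5~\mathrm s$ used as a benchmark in Ref.~\cite{Su}. It
can be realized by adding a transition dipole~\cite{Zhu}.

Finally, Ref.~\cite{Su} finds $0.515$ tungsten recoils per
$\mathrm{kg\cdot yr}$ in $[95,150]~\mathrm{keV}$ at the reference point.
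This corresponds to $2.1$ events in the $1.5~\mathrm{tonne\cdot day}$
projected for the CRESST upgrade~\cite{CRESST}. With a stable $\chi^*$,
our limits reduce this endothermic yield to at most $0.20$ events in
Case V and $0.025$ in Case R. A tungsten signal at the forecast level
would therefore show that $\chi^*$ decays or, otherwise, that the dark
sector lies outside our assumptions. Examples of the latter are a force
that allows $\chi^*\chi\to\chi\chi$, or scattering on dark radiation.

\prlsection{Conclusion}{.}
We have derived a lower bound on the excited fraction of inelastic DM that
includes all partial waves. It combines a relic bound, with initial
conditions fixed by the direct detection coupling, and a bound on Galactic
production that is independent of the gravitational potential. For the
vector mediator, a virial identity controls the nonperturbative
de-excitation rate. For stronger forces, regeneration in the halo offsets
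the more efficient early depletion. A stable excited state then limits
$\bar\sigma_n$ to about $10^{-38}~\mathrm{cm^2}$ and
$10^{-39}~\mathrm{cm^2}$, respectively, at the best-fit masses and
splittings of Ref.~\cite{Su}. Within these assumptions, the reference
endothermic fit to the LZ event requires $\chi^*$ to decay within a few
Gyr, and the CRESST upgrade becomes a test of that decay.

\begin{thebibliography}{99}

\bibitem{LZ} D.~S.~Akerib \textit{et al.} (LZ Collaboration),
arXiv:2609.02823.

\bibitem{iDM} D.~Tucker-Smith and N.~Weiner,
Phys. Rev. D \textbf{64}, 043502 (2001).

\bibitem{Su} L.~Su, J.~M.~Yang, and W.-N.~Yang, arXiv:2609.01475.

\bibitem{Graham26} P.~W.~Graham, J.~P.~Luengas, H.~Ramani, and
S.~S.~Y.~Wong, arXiv:2610.21041.

\bibitem{Exo} P.~W.~Graham, R.~Harnik, S.~Rajendran, and P.~Saraswat,
Phys. Rev. D \textbf{82}, 063512 (2010).

\bibitem{Oliveira} V.~Oliveira, arXiv:2609.35650.

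\bibitem{BPR} B.~Batell, M.~Pospelov, and A.~Ritz,
Phys. Rev. D \textbf{79}, 115019 (2009), arXiv:0903.3396.

\bibitem{FSWY} D.~P.~Finkbeiner, T.~R.~Slatyer, N.~Weiner, and I.~Yavin,
JCAP \textbf{09}, 037 (2009).

\bibitem{Xing} C.-Y.~Xing, arXiv:2609.17935.

\bibitem{Dutra} M.~Dutra, J.~P.~Neto, and C.~Siqueira, arXiv:2609.33952.

\bibitem{Zhu} P.~Zhu, G.~Dalla Valle Garcia, X.-G.~Wang, A.~W.~Thomas, and
M.~J.~White, arXiv:2609.09015.

\bibitem{Gondolo} P.~Gondolo, J.~Hisano, and K.~Kadota,
Phys. Rev. D \textbf{86}, 083523 (2012), arXiv:1205.1914.

\bibitem{Schutz} K.~Schutz and T.~R.~Slatyer,
JCAP \textbf{01}, 021 (2015).

\bibitem{Lavine} C.~S.~Morawetz,
Proc. R. Soc. Lond. A \textbf{306}, 291 (1968);
R.~Lavine, J. Funct. Anal. \textbf{12}, 30 (1973).

\bibitem{McCabe} C.~McCabe, arXiv:2609.04181.

\bibitem{Lewin} J.~D.~Lewin and P.~F.~Smith,
Astropart. Phys. \textbf{6}, 87 (1996).

\bibitem{CRESST} G.~Angloher \textit{et al.} (CRESST Collaboration, 2025);
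projected exposure as quoted in Ref.~\cite{Su}.

\end{thebibliography}

\end{document}
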